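# The endpoint modulus of continuity for $p$-Poisson equations in rough media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that solutions of $\operatorname{div}a(x,Dh)=0$ satisfy a scale-invariant $C^\alpha$ estimate, and that a source $\mu$ has scaling exponent $\beta\ge\alpha$. Teixeira's theorem and its successors place solutions of $-\operatorname{div}a(x,Du)=\mu$ in $C^{\alpha-\epsilon}$ for every $\epsilon>0$. We show that the optimal modulus of continuity is $r^\alpha(\log\frac1r)^M$ if $\beta>\alpha$, and $r^\alpha\exp\big(M\sqrt{\log(1/r)}\big)$ if $\beta=\alpha$. We prove upper bounds and construct examples for all $1<p<n$. For $p\le2$ we also find the asymptotically sharp value of $M$. In particular, $C^\alpha$ regularity can fail even for the source $\mu\equiv1$.

## 1. Introduction

Let $1<p<n$. Let $a(x,\xi)$ be measurable in $x$, continuous in $\xi$, and $C^1$ in $\xi\ne0$, with

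$$|a(x,\xi)|+|\partial_\xi a(x,\xi)||\xi|\le\Lambda|\xi|^{p-1},\qquad \partial_\xi a(x,\xi)\ge\lambda|\xi|^{p-2}.\tag{S}$$

Matrices carry the operator norm, and matrix inequalities refer to quadratic forms. We consider $W^{1,p}$ weak solutions of

$$-\operatorname{div}a(x,Du)=\mu\quad\text{in }\Omega,\tag{1.1}$$

where $\mu$ is a signed measure. For $0<\beta\le p/(p-1)$ put $d=n-p+\beta(p-1)$. Let $[\mu]_\beta$ be the least constant such that

$$|\mu|(B_r(x)\cap\Omega)\le[\mu]_\beta^{\,p-1}r^d\quad\text{for all }x,r.$$

If $f\in L^{\theta n/p}_{\rm weak}$ with $\theta>1$, then $[f]_\beta\le C\|f\|^{1/(p-1)}$ for $\beta=\frac p{p-1}\frac{\theta-1}\theta$. Bounded sources correspond to $\beta=p/(p-1)$.

Let $0<\alpha<1$ and $A>1$. We say that $a$ has **property $\mathrm H(\alpha,A)$** if every $a$-harmonic function $h$ in a ball $B_R(x)\subset\Omega$ satisfies

$$\operatorname*{osc}_{B_r(x)}h\le A\,(r/R)^\alpha\operatorname*{osc}_{B_R(x)}h,\qquad 0<r\le R.$$

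By De Giorgi–Nash–Moser theory and scaling, all fields satisfying (S) have such a property, with constants depending only on $n,p,\lambda,\Lambda$. This is the role of the exponent $\alpha_0$ in [T, (4.2)].

### Previous results

Teixeira [T, Theorem 4.1] proved that for $f\in L^{\theta n/p}_{\rm weak}$, $1<\theta<p$,

$$u\in C_{\rm loc}^{\min\{\beta,\ \alpha_0^-\}}.$$

When $\beta\ge\alpha_0$, this means every exponent strictly below $\alpha_0$. The result is sharp for $\beta<\alpha_0$. So is his BMO estimate for $\theta=1$; see [PV] for later work on that case.

For measure data, Hölder and potential estimates are due to Rakotoson–Ziemer [RZ], Lieberman [L2], Kilpeläinen [K], Kilpeläinen–Zhong [KZ] and Kuusi–Mingione [KM]. They also stop strictly below the homogeneous exponent. Baroni's recent sharp estimate [B] concerns $p>n$.

For fully nonlinear equations $F(D^2u)=f$, Sobral and Teixeira [ST] recently reached the homogeneous $C^{1,\alpha}$ scale, up to a factor $(\log\frac1r)^M$ in the strict case and $\exp(M\sqrt{\log(1/r)})$ in the critical case. Their tool is an abstract scale-selection principle for Campanato recurrences. They observe that logarithmic losses are visible in the critical case, but they leave the optimality of their two moduli open.

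### New results

For $\beta\ge\alpha$ and $\vartheta>0$ define

$$\begin{aligned}
\rho_M(r)&=r^\alpha\Big(\log\frac1r\Big)^M, & M_\vartheta(A)&=\frac{\log A}{\log\big(1+\vartheta(\beta-\alpha)/\alpha\big)} &&\text{if }\beta>\alpha,\\
\rho_M(r)&=r^\alpha\exp\Big(M\sqrt{\log\tfrac1r}\Big), & M_\vartheta(A)&=\sqrt{\frac{2\alpha\log A}{\vartheta}} &&\text{if }\beta=\alpha.
\end{aligned}$$

**Theorem 1 (endpoint estimate).** Let $a$ satisfy (S) and $\mathrm H(\alpha,A)$ in $B_1$, and let $u$ solve (1.1). Suppose $[\mu]_\beta<\infty$ with $\beta\ge\alpha$, and put $\vartheta=\min\{1,p-1\}$. Let $M=M_\vartheta(A)$ if $\beta>\alpha$, and let $M>M_\vartheta(A)$ if $\beta=\alpha$. Then

$$\operatorname*{osc}_{B_r(x)}u\le C\big(\|u\|_{L^p(B_1)}+[\mu]_\beta\big)\rho_M(r)\qquad(x\in B_{1/2},\ 0<r\le\tfrac18),$$

where $C=C(n,p,\lambda,\Lambda,\alpha,\beta,A,M)$.

**Theorem 2 (optimality).** Let $1<p<n$, $0<\alpha<1$, $\alpha\le\beta\le p/(p-1)$ and $0<\varepsilon<1$. There are $\lambda,\Lambda,A_0$, depending only on these numbers, with the following property.

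For every $A\ge A_0$ there is a field $a$ on a ball $B_{r_0}$, smooth for $x\ne0$, $\xi\ne0$, which satisfies (S) and $\mathrm H(\alpha,A)$, and for which

$$u(x)=\rho_M(|x|)\frac{x_1}{|x|},\qquad M=(1-\varepsilon)M_{p-1}(A),$$

is a $W^{1,p}$ solution of $-\operatorname{div}a(x,Du)=f$. Here

$$f=|x|^{d-n}\ \text{ if }\beta>\alpha,\qquad 0<f\le2|x|^{d-n}e^{-|\log|x||^{1/3}}\ \text{ if }\beta=\alpha.$$

In both cases $[f]_\beta<\infty$, and the example can be rescaled to $B_1$. Together the theorems have the following consequences.

* The conclusion $C^{\alpha_0^-}$ of [T] improves to the modulus $\rho_M$, and neither form of $\rho_M$ can be improved under the hypotheses of Theorem 1.
* For $1<p\le2$, the constant $M_\vartheta(A)$ is asymptotically sharp as $A\to\infty$. For $p>2$ it is asymptotically sharp up to a factor of at most $p-1$.
* Taking $\beta=p/(p-1)$, a solution of $-\operatorname{div}a(x,Du)=1$ can miss $C^\alpha$ by an arbitrarily large power of the logarithm, at fixed ellipticity, although all $a$-harmonic functions obey a scale-invariant $C^\alpha$ estimate.
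* When $\beta=\alpha$, no power of the logarithm suffices. This remains true for sources lying in every Lorentz space $L^{\theta n/p,s}$, $s>0$.

These losses are nonlinear effects, as the following elementary complement shows.

**Proposition 3.** Let $p=2$. Suppose either that $a$ is linear in $\xi$, or that $\mathrm H(\alpha,A)$ holds for every field satisfying (S) with the given $\lambda,\Lambda$. Then in Theorem 1 one may replace $\rho_M(r)$ by $r^\alpha$ if $\beta>\alpha$, and by $r^\alpha\log\frac1r$ if $\beta=\alpha$.

**Credit and scope.** The iteration in Theorem 1, and hence the form of the two moduli, follows [ST]. To obtain the sharp constants for $p<2$ we prove an $L^\infty$ comparison estimate with the optimal power of the source (Lemma 2.1).

The main contribution is Theorem 2. Its construction starts from Meyers' profile $|x|^{\alpha-1}x_1$ [Me]. It uses differentiation of the energy in the radius, as in [PS], and a functional of Weiss type [W].

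In Theorem 2, $\alpha$ is the exponent of the operator at hand. For the worst exponent of the entire class (S), Theorem 1 applies, and Proposition 3 improves it when $p=2$. We do not decide whether a loss occurs at that particular exponent when $p\ne2$. Nor do we settle the optimality question for $F(D^2u)=f$.

### Quoted results

Besides Caccioppoli's and Poincaré's inequalities, the maximum principle and Stampacchia's iteration lemma [St], we use two facts.

**(B) Local boundedness** ([RZ], [L2]). Solutions of (1.1) in $B_1$ satisfy
$$\sup_{B_{3/4}}|u|\le C(n,p,\lambda,\Lambda,\beta)\big(\|u\|_{L^p(B_1)}+[\mu]_\beta\big).$$

Call a smooth function $g:(0,\infty)\to(0,\infty)$ *admissible* if $g(1)=1$ and $sg'(s)/g(s)$ always lies between $1$ and $p-1$.

**(L) Gradient estimate** ([L1], local boundedness and Theorem 1.7, combined with Poincaré's inequality). Let $g$ be admissible, and suppose that in a bounded open set $U$
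$$\partial_\xi\hat a\ge N^{-1}g(|\xi|)/|\xi|,\qquad|\hat a|+|\xi||\partial_\xi\hat a|+|\partial_x\hat a|\le Ng(|\xi|).$$
If $\operatorname{div}\hat a(x,Dh)=0$ and $\int_U|Dh|\,g(|Dh|)\le N$, then $\|Dh\|_{C^{0,\alpha_1}(U')}\le C$ for $U'\Subset U$. The constants $\alpha_1>0$ and $C$ depend only on $n,p,N,U,U'$, and not otherwise on $g$.

## 2. The upper bounds

**Lemma 2.1.** Let $u$ be a bounded solution of (1.1) in $B_{2R}$. Let $h\in u+W_0^{1,p}(B_R)$ be $a$-harmonic in $B_R$. Then, with $\vartheta=\min\{1,p-1\}$,

$$\|u-h\|_{L^\infty(B_R)}\le C\big([\mu]_\beta R^\beta\big)^\vartheta\Big(\operatorname*{osc}_{B_{2R}}u+[\mu]_\beta R^\beta\Big)^{1-\vartheta}.$$

*Proof.* We may assume $\mu\ne0$. The class (S) is invariant under $a\mapsto s^{1-p}a(x_0+Rx,s\xi)$. So we may also assume $R=1$ and $\operatorname{osc}_{B_2}u+[\mu]_\beta=1$. Put $w=u-h$. By the maximum principle, $|w|\le1$.

Let $\hat\mu=[\mu]_\beta^{1-p}|\mu|$, restricted to $B_1$, and write $I_sF(x)=\int_{B_1}|x-y|^{s-n}F(y)\,dy$. Fix $s\in(n-d,p)$ and $\varkappa\in(1,d/(n-s))$. Since $\hat\mu(B_r(y))\le r^d$, Minkowski's inequality gives

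$$\|I_sF\|_{L^\varkappa(\hat\mu)}\le C\|F\|_{L^1(B_1)}.\tag{2.1}$$

For $\varphi\in C_c^\infty(B_1)$, Hölder's inequality gives

$$|\varphi|^p\le C(I_1|D\varphi|)^p\le CI_s(|D\varphi|^p).\tag{2.2}$$

Thus $W_0^{1,p}(B_1)$ embeds in $L^{p\varkappa}(\hat\mu)$, using quasicontinuous representatives. Functions in $W^{1,p}_0(B_1)$ are therefore admissible test functions, and they satisfy (2.2) $\hat\mu$-almost everywhere.

Put $U=|Du|+|Dh|$ on $B_1$, and
$$F=\big(a(x,Du)-a(x,Dh)\big)\cdot Dw\ge cU^{p-2}|Dw|^2.$$
Let $w_k=(w-k)^+$ for $k\ge0$, and let $\ell=\max\{p,2\}$. We claim that

$$w_k^\ell\le CI_s(F1_{\{w>k\}})\qquad\hat\mu\text{-a.e.}\tag{2.3}$$

For $p\ge2$ this follows from (2.2), because $F\ge c|Dw|^p$.

Let $p<2$. Take $y\in B_1$, $r\le1/2$, and a standard cutoff $\chi$ between $B_r(y)$ and $B_{2r}(y)$. Test the equation of $u$ with $(u-\inf_{B_2}u)\chi^p$, and that of $h$ with $w\chi^p$. This gives

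$$\int\chi^p|Du|^p\le Cr^{n-p},\qquad\int_{B_1}\chi^p|Dh|^p\le C\int_{B_1}\big(\chi^p|Du|^p+|D\chi|^p\big)\le Cr^{n-p}.$$

Since $2-p<p$, Hölder's inequality yields $\int_{B_r(y)\cap B_1}U^{2-p}\le Cr^{n-2+p}$. By covering, this holds for all $r\le2$. Summing over dyadic annuli and using $s<p$, we get $I_{2-s}(U^{2-p})\le C$ in $B_1$. As $|Dw|\le CF^{1/2}U^{(2-p)/2}$, the Cauchy–Schwarz inequality gives
$$w_k^2\le C(I_1|Dw_k|)^2\le CI_s(F1_{\{w>k\}})\,I_{2-s}(U^{2-p}).$$
This proves (2.3).

Let $Y(k)=\hat\mu\{w>k\}\le1$. By (2.1), (2.3) and the two equations,

$$\|w_k\|^\ell_{L^{\ell\varkappa}(\hat\mu)}\le C\int_{\{w>k\}}F=C\int w_k\,d\mu\le C[\mu]_\beta^{p-1}\|w_k\|_{L^{\ell\varkappa}(\hat\mu)}Y(k)^{1-\frac1{\ell\varkappa}}.$$

Since $(p-1)/(\ell-1)=\vartheta$, it follows that for $k'>k$,

$$Y(k')\le\Big(\frac{C[\mu]_\beta^\vartheta}{k'-k}\Big)^{\ell\varkappa}Y(k)^{\frac{\ell\varkappa-1}{\ell-1}}.$$

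The last exponent exceeds $1$. By Stampacchia's lemma, $Y(k_0)=0$ for some $k_0\le C[\mu]_\beta^\vartheta$. Then $\int_{\{w>k_0\}}F=0$, so $w\le k_0$ almost everywhere. The same argument applies to $-w$. ∎

**Proof of Theorem 1.** Fix $x\in B_{1/2}$. By (B) and scaling, assume $[\mu]_\beta\le1$ and $\operatorname{osc}_{B_{1/4}(x)}u\le1$. Set

$$\Phi(t)=\max\Big\{1,\ \sup_{0\le t'\le t}e^{\alpha t'}\operatorname*{osc}_{B_{e^{-t'}/8}(x)}u\Big\}.$$

For $R=e^{-s}/8$ we have $\operatorname{osc}_{B_{2R}(x)}u+R^\beta\le Ce^{-\alpha s}\Phi(s)$. Apply Lemma 2.1 in $B_R(x)$, then $\mathrm H(\alpha,A)$ and the maximum principle to $h$. We obtain

$$\Phi(t)\le A\Phi(s)+Ce^{\alpha(t-s)-\vartheta(\beta-\alpha)s}\,\Phi(s)^{1-\vartheta},\qquad0\le s\le t.\tag{2.4}$$

Choose scales as follows.

* If $\beta>\alpha$, put $\varsigma=0$ and $t_j=Q^j$, where $Q=1+\vartheta(\beta-\alpha)/\alpha$.
* If $\beta=\alpha$, put $\varsigma=(M_\vartheta(A)/M)^2<1$ and $t_j=\varsigma\vartheta\,j(j-1)\log A/(2\alpha)$.

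In both cases the exponential factor in (2.4) equals $A^{\varsigma\vartheta j}$ for $(s,t)=(t_j,t_{j+1})$. Hence $X_j=\max\{1,A^{-j}\Phi(t_j)\}$ satisfies $X_0\le C$ and
$$X_{j+1}\le X_j\big(1+CA^{-(1-\varsigma)\vartheta j}\big).$$
The product of these factors converges, so $\Phi(t_j)\le CA^j$.

Given $t\ge1$, let $j$ be the least index with $t_j\ge t$. In the first case $j\le1+\log t/\log Q$, so $\Phi(t)\le Ct^M$. In the second case $j\le2+\sqrt{2\alpha t/(\varsigma\vartheta\log A)}$, so $\Phi(t)\le Ce^{M\sqrt t}$. ∎

**Proof of Proposition 3.** Suppose $a$ is linear, and normalize as above. Let $h_j$ be the $a$-harmonic replacement of $u$ in $B_{r_j}(x)$, where $r_j=2^{-j}/8$. By Lemma 2.1, $|u-h_j|\le Cr_j^\beta$. By linearity, $h_j-h_{j-1}$ is $a$-harmonic in $B_{r_j}(x)$. For $r_{i+1}<r\le r_i$, write $u=h_0+\sum_{j=1}^i(h_j-h_{j-1})+(u-h_i)$. Then
$$\operatorname*{osc}_{B_r(x)}u\le Cr^\alpha\Big(1+\sum_{j=1}^ir_j^{\beta-\alpha}\Big),$$
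which is the assertion.

The second case reduces to the first. For a unit vector $e$, (S) gives $\frac d{ds}\big(s|a(x,se)|\big)\le\Lambda s$. Hence $|a(x,\xi)|\le\Lambda|\xi|/2$, and also $a(x,\xi)\cdot\xi\ge\lambda|\xi|^2$. With $\xi=Du(x)$ and $\sigma=a(x,\xi)$, put
$$\mathbf A(x)=|\xi|^{-2}\big((\sigma\cdot\xi)I+\sigma\otimes\xi-\xi\otimes\sigma\big),$$
and put $\mathbf A=\lambda I$ where $\xi=0$. Then $\mathbf ADu=a(x,Du)$, $\mathbf A\ge\lambda$ and $|\mathbf A|\le\Lambda/2$. So $u$ solves a linear equation of the same class (S). ∎

## 3. Construction of the operator

It is easy to find an operator for which the function $u$ of Theorem 2 is a solution. The difficulty is to ensure that all $a$-harmonic functions decay at the rate $r^\alpha$.

We give $a(x,\cdot)$ a slightly smoothed corner at $Du(x)$, so that any departure from $Du$ costs energy to first order. An $a$-harmonic function must depart from $Du$, since its flux through spheres vanishes while that of $u$ does not. As a result, it can follow $u$ only over a range of scales on which $\rho_M(r)/r^\alpha$ changes by a bounded factor.

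### 3.1. Notation

Fix $n,p,\alpha,\beta,\varepsilon$, and put $\tau=(p-1)(\beta-\alpha)$. Choose $\nu_-\in(0,\alpha)$ close to $\alpha$, and $\nu_+$ large, so that

$$\nu_*:=\frac{\nu_-(\nu_+-\tau)}{\nu_++\nu_-}>\frac\alpha{1+\varepsilon}.\tag{3.1}$$

Put $q_0=(\nu_-+\alpha)/2$. Write $x=r\omega$ with $\omega\in S=S^{n-1}$, and let $t=\log(1/r)$. Dots denote $t$-derivatives. We work in $t>T$, so $r_0=e^{-T}$.

Write $\rho=\rho_M=r^\alpha e^{V(t)}$. If $\beta>\alpha$, then $V=M\log t$ and we put $\iota=0$. If $\beta=\alpha$, then $V=M\sqrt t$ and we put $\iota=1$. Define

$$q=\frac{r\rho'}\rho=\alpha-\dot V,\quad m=n-p+(p-1)q,\quad k=\frac m{n-1},\quad\gamma=m+q,\quad\kappa=\frac{m-q}{2q},$$

$$\eta=d^{-1}\exp\big(-\tau t-(p-1)V-\iota t^{1/3}\big).$$

The function $\eta$ is decreasing. For large $T$ we have $q_0\le q\le\alpha$, $p\dot V\le1$, and $\eta,|\dot\eta|,|\dot q|\le1$. Note that $\gamma\le n$. Also $m>q$, because $m-q=(1-q)(n-p)+q(n-2)$.

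**Constants.** From now on $c,C$ and all auxiliary parameters depend only on $n,p,\alpha,\beta,\varepsilon$. They never depend on $A$, $M$ or $T$. A parameter $\delta$ appears in §3.4, and constants are independent of it until it is fixed in Lemma 4.2. The number $T$ is chosen last and may depend on $M$. The symbol $o(1)$ refers to $T\to\infty$, uniformly in $t>T$. In particular $\eta$ and $\dot\kappa$ are $o(1)$.

Let $\phi(\omega)=\omega_1$, and let $\nabla$ be the gradient on $S$. Then $\phi^2+|\nabla\phi|^2=1$ and $-\Delta_S\phi=(n-1)\phi$. Unmarked integrals and the norms $\|\cdot\|_s$ refer to surface measure on $S$, normalized by $\int\phi^2=1$.

At $\omega\in S$, split vectors into radial and tangential parts: $\xi=\xi_r\omega+\xi_\top=(\xi_r,\xi_\top)$. Put

$$\xi_*=(q\phi,\nabla\phi),\qquad L\xi=(\xi_r/q,\ k\xi_\top),\qquad\sigma_*=L\xi_*=(\phi,k\nabla\phi),\qquad\zeta=\xi-\xi_*.$$

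Then $q_0\le|\xi_*|\le1$. For $u=\rho\phi$ we have

$$Du=\frac\rho r\xi_*,\qquad\operatorname{div}\big((\rho/r)^{p-1}\sigma_*\big)=r^{-1}(\rho/r)^{p-1}\big(m-k(n-1)\big)\phi=0.\tag{3.2}$$

A *state* is a pair $(H,\xi)$, where $H\in C^1(S)$ has mean zero and $\xi:S\to\mathbb R^n$ is continuous with $\xi_\top=\nabla H$. Poincaré's inequality gives $\|H\|_s\le C\|\xi\|_s$ and $\|H-\phi\|_s\le C\|\zeta\|_s$ for $s=1,2,\infty$.

### 3.2. The ingredients

Fix $\lambda_0>0$ such that, for all $q\in[q_0,\alpha]$,

$$4\lambda_0\le\min\Big\{\frac m{q(m+\nu_+)},\ k\Big(1-\frac{\nu_-}q\Big)\Big\}.\tag{3.3}$$

**The corner.** For a small $\epsilon_1>0$ put

$$s_1=\frac\phi{\sqrt{\phi^2+\epsilon_1^2}},\qquad s_2=\frac{\nabla\phi}{\sqrt{|\nabla\phi|^2+\epsilon_1^2}},$$

$$\psi_1(y)=\frac{\nu_+}{m+\nu_+}y^++\frac{\nu_-}{m-\nu_-}(-y)^+,\qquad\psi_2(y)=\nu_+y^++\nu_-(-y)^+,$$

$$P(\zeta)=\Big(-\frac1q\psi_1(s_1\zeta_r)s_1,\ \ \frac kq\psi_2(s_2\cdot\zeta_\top)s_2\Big)+\lambda_0|\zeta|\,(-\phi,\nabla\phi).$$

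Clearly $|P|\le C|\zeta|$.

**Lemma 3.1.** Let $N_\nu=(-(m+\nu)\phi,\nabla\phi)$. One can fix $\epsilon_1,c_1>0$ so that

$$N_\nu\cdot P(\zeta)\ge\frac\nu q\,\sigma_*\cdot\zeta+c_1|\zeta|\qquad\text{for }\nu\in\{\nu_+,0,-\nu_-\}.$$

*Proof.* For these $\nu$ we have $\psi_1(y)\ge\nu y/(m+\nu)$ and $\psi_2(y)\ge\nu y$. Also $\phi s_1\ge0$, $\nabla\phi\cdot s_2\ge0$, and $\min\{1,m+\nu\}\ge q_0-\nu_-$. Therefore

$$N_\nu\cdot P\ge\frac\nu q\big(s_1^2\phi\zeta_r+k|s_2|^2\nabla\phi\cdot\zeta_\top\big)+\lambda_0(q_0-\nu_-)|\zeta|.$$

Both $(1-s_1^2)|\phi|$ and $(1-|s_2|^2)|\nabla\phi|$ are at most $\epsilon_1/2$. So the first term differs from $\frac\nu q\sigma_*\cdot\zeta$ by at most $C\epsilon_1|\zeta|$. Take $\epsilon_1$ small. ∎

**The field for very small and very large gradients.** For a constant $G_\infty>0$ put
$$L_\infty\xi=L\xi+G_\infty\xi_\top,\qquad\langle\xi\rangle=(L_\infty\xi\cdot\xi)^{1/2}.$$
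For admissible $g$ put $b^\infty(\xi)=g(\langle\xi\rangle)L_\infty\xi/\langle\xi\rangle$.

**Lemma 3.2.** One can fix $G_\infty>\lambda_0$ so that, for every admissible $g$ and every state,

$$(n+1)\int|H||b_r^\infty(\xi)|\le\frac12\int b^\infty(\xi)\cdot\xi.$$

*Proof.* We have $|b_r^\infty|\le q_0^{-1/2}g(\langle\xi\rangle)$ and $b^\infty\cdot\xi=\langle\xi\rangle g(\langle\xi\rangle)$. Put $y=\sqrt{G_\infty}|H|$. Since $\sqrt{G_\infty}|\nabla H|\le\langle\xi\rangle$, the pointwise Poincaré inequality on $S$ gives
$$y(\omega)\le C(n)\int|\omega-\omega'|^{2-n}\langle\xi(\omega')\rangle\,d\omega'.$$
The kernel is integrable on $S$. The function $sg(s)$ is comparable to the convex doubling function $\int_0^sg$, with constants depending only on $p$. Jensen's inequality therefore gives $\int yg(y)\le C(n,p)\int\langle\xi\rangle g(\langle\xi\rangle)$. Since $yg(s)\le yg(y)+sg(s)$,
$$\sqrt{G_\infty}\int|H|g(\langle\xi\rangle)\le C(n,p)\int b^\infty\cdot\xi.$$
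Take $G_\infty$ large. ∎

**Interpolation between $L$ and $L_\infty$.** Choose a smooth function $\Gamma$ with $0\le\Gamma'\le1$, with $\Gamma(s)=s$ for $s\le1$, and with $\Gamma=12G_\infty/\lambda_0$ for large $s$. Put

$$G(\xi)=\frac{\lambda_0}{12}\,\Gamma\Big(\log\Big(1+\frac{|\zeta|^2}{|\xi|}\Big)\Big).$$

Then $G=G_\infty$ for small and for large $|\xi|$. Using $|\xi|\le1+|\zeta|$, we find

$$G(\xi_*)=0,\qquad G\ge c\min\{|\zeta|^2,1\},\qquad|\xi||\partial_\xi G|\le\frac{\lambda_0}{12}\Big(1+\frac{|\xi|(1+2|\zeta|)}{|\xi|+|\zeta|^2}\Big)\le\frac{\lambda_0}2.\tag{3.4}$$

**Localization of the corner.** For a small $\epsilon_2\le q_0/2$, take a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\epsilon_2,\infty)$, and satisfies $|s\chi'(s)|\le\epsilon_2$. A logarithmic cutoff has these properties. Writing $\chi=\chi(|\zeta|)$, define the model field

$$b^0(\xi)=L\xi+G(\xi)\xi_\top+\chi P(\zeta).$$

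### 3.3. An inequality on the sphere

For a state $(H,\xi)$ and a vector field $\sigma$ on $S$, put

$$\mathcal D[\sigma]=\int\sigma\cdot X+2\kappa\int H(\xi_r-qH),\qquad X=\xi-\gamma H\omega.$$

Note that

$$X-N_0=\zeta-\gamma(H-\phi)\omega,\qquad\text{so}\qquad\|X-N_0\|_2\le C\|\zeta\|_2.\tag{3.5}$$

**Lemma 3.3.** For every sufficiently small $\epsilon_2$ there is $c>0$ such that all states satisfy
$$\mathcal D[b^0(\xi)]\ge c\min\{\|\xi\|_2^2,\ \|\zeta\|_1\}.$$

*Proof.* Expanding and using the definitions of $\gamma,\kappa,k$, we get

$$\mathcal D_0:=\mathcal D[L\xi+G\xi_\top]=\frac1q\int(\xi_r-qH)^2+k\int\big(|\nabla H|^2-(n-1)H^2\big)+\int G|\xi_\top|^2.\tag{3.6}$$

Let $v\cdot\omega$ be the projection of $H$ onto the spherical harmonics of degree one, and put $\xi^v=(q\,v\cdot\omega,\nabla(v\cdot\omega))$. The next eigenvalue of $-\Delta_S$ is $2n$. Hence the first two terms of (3.6) are together at least $c\|\xi-\xi^v\|_2^2$.

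By (3.4), the third term is at least $c\|F(\xi)\|_2^2$, where $F(\xi)=|\xi_\top|\min\{|\xi-\xi_*|,1\}$. The function $F$ is $3$-Lipschitz, so $\|F(\xi^v)\|_2^2\le C\mathcal D_0$. Pointwise, $|\xi^v-\xi_*|\ge q_0|v-e_1|$. Therefore
$$\|F(\xi^v)\|_2\ge c|v|\min\{|v-e_1|,1\}\ge c\min\{|v|,|v-e_1|\}.$$
Since $\|\xi^v\|_2\le C|v|$ and $\|\xi^v-\xi_*\|_2\le C|v-e_1|$, we conclude that

$$\mathcal D_0\ge c_2\min\{\|\xi\|_2^2,\|\zeta\|_2^2\},\tag{3.7}$$

with $c_2$ independent of $\epsilon_2$. It remains to add the term $\int\chi P\cdot X$.

Suppose $\|\xi\|_2\le\|\zeta\|_2$. On the support of $\chi$ we have $|\xi|\ge q_0/2$, so $|\chi P|\le C\epsilon_2|\xi|$. The added term is then at most $C\epsilon_2\|\xi\|_2^2$ in absolute value, and (3.7) absorbs it.

Suppose $\|\zeta\|_2\le\|\xi\|_2$. Use Lemma 3.1 with $\nu=0$, (3.5), and $\|\chi\zeta\|_2^2\le\epsilon_2\int\chi|\zeta|$. They give

$$\int\chi P\cdot X\ge c_1\int\chi|\zeta|-C\|\chi\zeta\|_2\|\zeta\|_2\ge(c_1-C\epsilon_2)\int\chi|\zeta|-\frac{c_2}2\|\zeta\|_2^2.$$

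For small $\epsilon_2$ we get $\mathcal D[b^0]\ge c\int(|\zeta|^2+\chi|\zeta|)$. This is at least $c\|\zeta\|_1$, because $\chi=1$ near $0$. ∎

### 3.4. The operator

Fix a smooth convex function $j$ with $j(y)=0$ for $y\le1$ and $j(y)=y-2$ for $y\ge3$. Define $\tilde P$ from $P$ by replacing $(\pm y)^+$ with $\eta^2j(\pm y/\eta^2)$ in $\psi_1,\psi_2$, and $|\zeta|$ with $\eta^2j(|\zeta|/\eta^2)$. Then $\tilde P$ is smooth, and
$$|\tilde P|\le C|\zeta|,\qquad|\tilde P-P|\le C\eta^2.$$
Its first derivatives in $(t,\omega,\zeta)$ are bounded by $C$ for $|\zeta|\le1$. Here we use that $j'(y)$ and $j(y)-yj'(y)$ are bounded.

The smoothed functions satisfy $\psi_1'\le\nu_+/(m+\nu_+)$ and $\psi_2'\ge-\nu_-$. The last term of $\tilde P$ is $\lambda_0$-Lipschitz. So (3.3) gives $L+\partial_\zeta\tilde P\ge3\lambda_0$, and also $L\ge4\lambda_0$. Put

$$b^1(\xi)=L\xi+G\xi_\top+\chi\,(\tilde P-\eta\omega).$$

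By (3.4),
$$\partial_\xi b^1\ge3\lambda_0-\tfrac12\lambda_0-C\epsilon_2-\eta\sup|\chi'|.$$
Fix $\epsilon_2$ so that Lemma 3.3 holds and $C\epsilon_2\le\lambda_0$. Then $\partial_\xi b^1\ge\lambda_0$ for large $T$.

Fix $\delta_0\in(0,1)$ such that $G=G_\infty$ and $\chi=0$ whenever $\langle\xi\rangle\notin(\delta_0,1/\delta_0)$. For such $\xi$ we have $b^1=L_\infty\xi$.

For $0<\delta\le\delta_0/2$, choose a smooth positive function $W$ on $(0,\infty)$ such that:

* $W=1$ on $[\delta,1/\delta]$;
* $sW'/W$ lies between $0$ and $p-2$;
* $sW'/W=p-2$ outside $[\delta/2,2/\delta]$.

Then $g(s)=sW(s)$ is admissible. Define

$$b(t,\omega,\xi)=W(\langle\xi\rangle)\,b^1(\xi),\qquad a(x,\xi)=(\rho/r)^{p-1}\,b\big(t,\omega,r\xi/\rho\big),$$

with value $0$ at $\xi=0$.

Where $\langle\xi\rangle\notin[\delta_0,1/\delta_0]$ we have $b=b^\infty$. There $\partial_\xi b$ is symmetric and lies between $WL_\infty$ and $(p-1)WL_\infty$. Elsewhere $b=b^1$. Hence, uniformly in $\delta$,

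$$\partial_\xi b\ge c\,\frac{g(|\xi|)}{|\xi|},\qquad|b|+|\xi||\partial_\xi b|+|\partial_tb|+|\partial_\omega b|\le Cg(|\xi|).\tag{3.8}$$

For fixed $\delta$, $g(s)$ is comparable to $s^{p-1}$. So $a$ satisfies (S), and

$$|\partial_xa(x,\xi)|\le C_\delta|\xi|^{p-1}/|x|.\tag{3.9}$$

The constants $\lambda,\Lambda,C_\delta$ depend on $\delta$, but not on $A$, $M$ or $T$.

Finally, $b(\xi_*)=\sigma_*-\eta\omega$, and $(\rho/r)^{p-1}\eta=d^{-1}r^{d-n+1}e^{-\iota t^{1/3}}$. By (3.2),

$$-\operatorname{div}a(x,Du)=r^{d-n}e^{-\iota t^{1/3}}\Big(1+\frac\iota{3d}t^{-2/3}\Big)=:f\qquad(x\ne0).$$

We have $u\in W^{1,p}(B_{r_0})$ because $|Du|\le\rho/r$. The equation holds across the origin because $r^{n-1}(\rho/r)^{p-1}\to0$. For large $T$, the source $f$ is as stated in Theorem 2. It remains to prove $\mathrm H(\alpha,A)$.

## 4. Decay of all $a$-harmonic functions

Let $h\in W^{1,p}(B_R)$ be $a$-harmonic, where $B_R$ is centred at the origin and $R=e^{-t_0}\le r_0$. By (L), $h$ is $C^1$ away from the origin. Let $\bar h(r)$ be its mean over $\partial B_r$. For each $t>t_0$ we obtain a state

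$$H=\frac{h(r\omega)-\bar h(r)}{\rho},\qquad\xi=\frac r\rho Dh(r\omega).$$

Normalize Lebesgue measure as $r^{n-1}dr\,d\omega$, and put

$$E(r)=\int_{B_r}a(x,Dh)\cdot Dh,\qquad J(t)=\frac{E(r)}{r^{n-p}\rho^p}.$$

Write $b=b(t,\omega,\xi)$. Test the equation with radial functions and with radial multiples of $h$, and differentiate $E$. This gives

$$\int b_r=0,\qquad J=\int Hb_r,\qquad\dot J=\gamma J-\int b\cdot\xi\le nJ.\tag{4.1}$$

### 4.1. Large and small energy

**Lemma 4.1.** There are constants $0<c_0<C_0$, $C_1$ and $\alpha_1>0$, independent of $\delta$, such that:

(a) if $J(t)\ge C_0$ and $t>t_0$, then $\dot J(t)\le-J(t)$;

(b) if $J(t)\le C_0$, then $\|\xi\|_{C^{0,\alpha_1}([t+1,t+3]\times S)}\le C_1$;

(c) if $J(t)\le c_0$, then $\dot J\le-J$ on $[t+1,\infty)$.

*Proof.* Put $\mathcal P=\int b^\infty\cdot\xi$. The difference $b-b^\infty$ is bounded, and it vanishes outside $Z=\{\delta_0\le\langle\xi\rangle\le1/\delta_0\}$. By (4.1) and Lemma 3.2,

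$$-\dot J-J\ge\tfrac12\mathcal P-C\int_Z(1+|H|),\qquad J\le\mathcal P+C\int|H|.\tag{4.2}$$

(a) Since $sg(s)\ge s^{\min\{p,2\}}$ for $s\ge1$, we have $\int|H|\le C(1+\mathcal P^{1/\min\{p,2\}})$. So large $J$ forces large $\mathcal P$. The right side of the first inequality in (4.2) is then nonnegative.

(b) Let $r=e^{-t}$. On the annulus $e^{-4}<|y|<1$ put
$$\hat h(y)=\frac{h(ry)}{\rho(r)},\qquad l(y)=\frac{\rho(r|y|)}{|y|\rho(r)}.$$
The functions $l$, $1/l$ and $Dl$ are uniformly bounded, and $D\hat h=l\xi$. The function $\hat h$ is harmonic for the field
$$\hat a(y,\xi)=l^{p-1}b\big(t-\log|y|,\ y/|y|,\ \xi/l\big).$$
By (3.8), this field satisfies the hypotheses of (L) uniformly in $\delta$. The integral of $|D\hat h|g(|D\hat h|)$ over the annulus is at most $CJ(t)$. So (L) gives (b).

(c) Suppose $J(t)\le C_0$ and $\langle\xi\rangle\ge\delta_0$ at some point at time $t+1$. By (b), $\langle\xi\rangle\ge\delta_0/2$ on a subset of $[t+1,t+3]\times S$ of measure at least $c$. On that set $b\cdot\xi\ge c$, and so $J(t)\ge c$.

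Hence there is $c'\in(0,C_0)$ such that $J(t)\le c'$ implies $Z=\emptyset$ at time $t+1$. By (4.2), it then implies $\dot J(t+1)\le-J(t+1)$.

Put $c_0=e^{-n}c'$. If $J(t)\le c_0$, then $J\le c'$ on $[t,t+1]$ by (4.1). Thus $\dot J\le-J$, and hence $J\le c'$, on $[t+1,t+2]$. Continue by induction. ∎

### 4.2. Intermediate energy

**Lemma 4.2.** One can fix $\delta$, independently of $A$, so that the following holds for large $T$. If $c_0\le J\le C_0$ on $[t_1,t_2]$, then
$$V(t_2)-V(t_1)\le(1-\varepsilon^2)\log A.$$

*Proof.* In Steps 1–3 we work on $[t_1+1,t_2]$. By Lemma 4.1(b), $\xi$ is uniformly bounded and Hölder continuous there. In particular $|H|+|X|\le C$. Define

$$z(t)=J-1+\kappa\Big(\int H^2-1\Big).$$

Since $H$ has mean zero, $-\frac d{dt}\int H^2=2\int H(\xi_r-qH)$. Together with (4.1) this gives

$$-\dot z=\mathcal D[b]-\dot\kappa\Big(\int H^2-1\Big)=\mathcal D[b]+o(1)\|\zeta\|_1.\tag{4.3}$$

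We have $|b(\xi)-b(\xi_*)|\le C|\zeta|$. This follows from the derivative bound in (3.8) when $|\zeta|\le q_0/2$, and from boundedness otherwise. Moreover $\int b_r(\xi)=0$, while $\int b_r(\xi_*)=-n\eta$ and $\int\phi\,b_r(\xi_*)=1$. Consequently

$$\eta\le C\|\zeta\|_1,\qquad|z|\le C\|\zeta\|_1\le C.\tag{4.4}$$

**Step 1: monotonicity.** We show that

$$-\dot z\ge c\|\zeta\|_1.\tag{4.5}$$

Take $\delta$ so small that $|\xi|\le C_1$ implies $\langle\xi\rangle\le1/\delta$. Then $b$ differs from $b^1$ only where $\langle\xi\rangle<\delta$. There $|\zeta|\ge c$ and $|b|+|b^1|\le C\delta$. Also $1-\chi\le C|\zeta|$. Hence

$$b=b^0-\eta\omega+\mathcal R,\qquad|\mathcal R|\le C(\delta+\eta)|\zeta|+C\eta^2.$$

Since $\int\omega\cdot X=\int\zeta_r$, (4.4) gives
$$\mathcal D[b]\ge\mathcal D[b^0]-C(\delta+\eta)\|\zeta\|_1.$$
Next, $c_0\le J\le C\|H\|_1\le C\|\xi\|_2$ and $\|\zeta\|_1\le C$. So Lemma 3.3 gives $\mathcal D[b^0]\ge c\|\zeta\|_1$.

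None of these constants depends on $\delta$. We now fix $\delta$ small. For large $T$, (4.5) follows from (4.3).

**Step 2: precise rates near $\xi_*$.** We show that there is $\epsilon_3>0$ such that, whenever $\|\zeta\|_\infty\le\epsilon_3$,

$$\dot z\le-\nu z-c\eta\qquad\text{for both }\nu=\nu_+\text{ and }\nu=-\nu_-.\tag{4.6}$$

For small $\epsilon_3$ we have $\chi=W=1$, so
$$b=L\xi+G\xi_\top+P-\eta\omega+O(\eta^2).$$
Using $\mathcal D_0\ge0$, (3.5) and (4.4), we get

$$\mathcal D[b]\ge\int N_0\cdot P-C\|\zeta\|_2^2-C\eta\|\zeta\|_1.$$

Also $b_r=\phi+\zeta_r/q+P_r-\eta+O(\eta^2)$ and $\int H=0$. Expanding around $H=\phi$ gives

$$\begin{aligned}z&=\int\phi\Big(\frac{\zeta_r}q+P_r\Big)+(1+2\kappa)\int\phi(H-\phi)+O(\|\zeta\|_2^2+\eta^2)\\&=\int\Big(\frac1q\sigma_*\cdot\zeta+\phi P_r\Big)+O(\|\zeta\|_2^2+\eta^2).\end{aligned}$$

Here we used $1+2\kappa=m/q$ and $(n-1)\int\phi(H-\phi)=\int\nabla\phi\cdot\zeta_\top$.

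Since $N_\nu=N_0-\nu\phi\omega$, we obtain from (4.3), (4.4) and Lemma 3.1 that

$$-\dot z-\nu z\ge\int\Big(N_\nu\cdot P-\frac\nu q\sigma_*\cdot\zeta\Big)-\big(C\epsilon_3+o(1)\big)\|\zeta\|_1\ge\frac{c_1}2\|\zeta\|_1,$$

provided $\epsilon_3$ is small and $T$ is large. By (4.4), this proves (4.6).

**Step 3: the passage estimate.** We show that

$$\eta(s)\le C\big(e^{-\nu_+(s-t_1)}+e^{-\nu_-(t_2-s)}\big)\qquad\text{for all }s\in[t_1,t_2].\tag{4.7}$$

By (4.4) and (4.5), $z$ is bounded and $\dot z\le-c|z|$. Positive values of $z$ therefore decay exponentially forward in time, and negative values decay exponentially backward. Thus
$$|z(t)|\le C\big(e^{-c(t-t_1)}+e^{-c(t_2-t)}\big).$$

Let $\ell\ge1$, and suppose that $I=[t_1+\ell,t_2-\ell]$ has length at least $1$. Integrating (4.5) gives $\int_I\|\zeta\|_1\,dt\le Ce^{-c\ell}$. Since $\zeta$ is uniformly Hölder continuous on $I\times S$, we can fix a constant $\ell$ so large that $|\zeta|\le\epsilon_3$ on $I\times S$.

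Let $t_1+\ell+1\le s\le t_2-\ell$. Integrate (4.6) with $\nu=\nu_+$ from $t_1+\ell$ to $s$. As $\eta$ is decreasing, we get
$$z(s)\le Ce^{-\nu_+(s-t_1)}-c\eta(s).$$
Integrate (4.6) with $\nu=-\nu_-$ from $s$ to $t_2-\ell$. We get
$$z(s)\ge-Ce^{-\nu_-(t_2-s)}.$$
These two bounds give (4.7) for such $s$. Every other $s\in[t_1,t_2]$ lies within $\ell+1$ of an endpoint, and there (4.7) follows from $\eta\le1$. This also covers short intervals.

**Step 4: conclusion.** Put $\Delta=t_2-t_1$, and take $s=t_1+\frac{\nu_-}{\nu_++\nu_-}\Delta$ in (4.7). Taking logarithms and using the definitions of $\eta$ and $\nu_*$, we find

$$\nu_*\Delta\le\tau t_1+(p-1)V(t_2)+t_2^{1/3}+C.\tag{4.8}$$

Suppose $\beta>\alpha$. The last three terms of (4.8) are $o(1)(t_1+\Delta)$. By (3.1), for large $T$,
$$t_2/t_1\le1+(1+\varepsilon)\tau/\alpha\le(1+\tau/\alpha)^{1+\varepsilon}.$$
Hence
$$V(t_2)-V(t_1)\le(1+\varepsilon)M\log(1+\tau/\alpha)=(1-\varepsilon^2)\log A.$$

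Suppose $\beta=\alpha$. Then (4.8) reads $\nu_*\Delta\le(1+o(1))(p-1)M\sqrt{t_2}$. In particular $t_2/t_1=1+o(1)$. By (3.1), for large $T$,

$$V(t_2)-V(t_1)\le\frac{M\Delta}{2\sqrt{t_1}}\le(1+\varepsilon)\frac{(p-1)M^2}{2\alpha}=(1+\varepsilon)(1-\varepsilon)^2\log A\le(1-\varepsilon^2)\log A.\qquad∎$$

### 4.3. End of the proof of Theorem 2

The parameter $\delta$ is now fixed, and so are $\lambda$ and $\Lambda$. Put $A_1=A^{1-\varepsilon^2}$.

**Balls centred at the origin.** Consider
$$\mathcal E(t)=J(t)e^{pV(t)}=E(r)\,r^{-(n-p+p\alpha)}.$$
Since $p\dot V\le1$, $\mathcal E$ is nonincreasing wherever $\dot J\le-J$. Since $E$ is monotone, $\mathcal E$ grows by at most a factor $e^n$ in unit time.

Let $t_1\ge t_0$ be the first time at which $J\le C_0$, and let $t_2\ge t_1$ be the first time at which $J\le c_0$.

* By Lemma 4.1(a), $t_1$ is finite, $\mathcal E$ is nonincreasing on $[t_0,t_1]$, and $J\le C_0$ from $t_1$ on.
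* If $t_2>t_1$, then $c_0\le J\le C_0$ between these times. By Lemma 4.2, $t_2$ is finite and $\mathcal E\le(C_0/c_0)A_1^p\,\mathcal E(t_1)$ on $[t_1,t_2]$.
* By Lemma 4.1(c), $\mathcal E\le e^n\mathcal E(t_2)$ on $[t_2,\infty)$.

Therefore

$$\int_{B_r}|Dh|^p\le CA_1^p\,(r/R)^{n-p+p\alpha}\int_{B_R}|Dh|^p\qquad(0<r\le R).$$

For $r\le R/4$, apply this between the radii $2r$ and $R/2$. Use (B) and Poincaré's inequality on the left, and Caccioppoli's inequality on the right. The result is

$$\operatorname*{osc}_{B_r}h\le CA_1(r/R)^\alpha\operatorname*{osc}_{B_R}h.\tag{4.9}$$

For $R/4<r\le R$ this is trivial.

**Balls away from the origin.** Let $h$ be $a$-harmonic in $B_R(x)\subset B_{r_0}$, with $R\le|x|/2$. Rescale to unit radius and unit oscillation. By (3.9), Caccioppoli's inequality, and (L) with $g(s)=s^{p-1}$,

$$\operatorname*{osc}_{B_r(x)}h\le C(r/R)\operatorname*{osc}_{B_R(x)}h.\tag{4.10}$$

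**General balls.** Let $B_R(x)\subset B_{r_0}$. We may assume $r\le R/8$.

* If $R\le4|x|$, use (4.10) in $B_{R/8}(x)$.
* If $R>4|x|$ and $r\ge|x|/2$, then $B_r(x)\subset B_{3r}(0)\subset B_{R/2}(0)\subset B_R(x)$. Use (4.9).
* If $R>4|x|$ and $r<|x|/2$, use (4.10) between the radii $r$ and $|x|/2$, followed by the previous case.

In every case
$$\operatorname*{osc}_{B_r(x)}h\le CA^{1-\varepsilon^2}(r/R)^\alpha\operatorname*{osc}_{B_R(x)}h,$$
with $C>1$ independent of $A$. So $a$ has property $\mathrm H(\alpha,A)$ whenever $A\ge A_0:=C^{1/\varepsilon^2}$. This proves Theorem 2. ∎
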